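# Every planar graph has a proper contact representation by cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every planar graph is the contact graph of axis-parallel cubes in $\mathbb R^3$ in which any two touching cubes share a rectangle of positive area. This answers a question of Bremner et al. (2012). The representation can be computed in polynomial time. For this we show that contact representations of 4-connected triangulations by homothetic triangles can be computed by convex quadratic programming, which settles a second open problem.

## 1. Introduction

All cubes are closed and axis-parallel. Two cubes have a *proper contact* if their intersection is a rectangle of positive area. A *proper cube representation* of a graph assigns a cube to each vertex so that adjacent vertices have a proper contact and non-adjacent vertices have disjoint cubes.

### Previous results

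- Thomassen [12] proved that every planar graph has a proper contact representation by boxes.
- Chaplick, Kobourov and Ueckerdt [3] strengthened this to boxes with a square base.
- Felsner and Francis [5] represented every planar graph by touching cubes, but their contacts may have zero area.
- Bremner et al. [2] asked whether every planar graph has a proper cube representation. They proved this for partial planar 3-trees and some grids.
- Alam, Kaufmann and Kobourov [1] proved it for nested maximal outerplanar graphs.

The general question is stated as open in [1, 2, 3], and I know of no later solution.

The construction in [5] starts from a theorem of Gonçalves, Lévêque and Pinlou [7]: every 4-connected triangulation has a contact representation by homothetic triangles. Its proof rests on a fixed-point argument of Schramm [10]. Finding an efficient algorithm is posed as a problem in [3, 8]. An algorithm of Felsner works in practice but has not been proved to terminate; see [6].

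### New results

**Theorem 1.** Every planar graph has a proper cube representation. For a graph with $n$ vertices, one with integer coordinates in $[0,2\cdot16^n]$ can be computed in polynomial time.

**Theorem 2.** A contact representation of a 4-connected plane triangulation by homothetic triangles can be computed exactly in polynomial time.

The existence statement in Theorem 1 implies all five existence results listed above.

### Method

Our treatment of separating triangles resembles the scheme that Da Lozzo, Devanny, Eppstein and Johnson [4] use for proper contacts of squares. They draw a subgraph in the corner between its terminals, so that only neighbours of a terminal reach that terminal's wall. They adjust contacts by rescaling squares about their corners, and they reserve empty corner regions for scaled copies of further subgraphs.

In the plane, separating triangles obstruct this scheme, because three properly touching squares enclose no region. In space, three cubes can bound an empty corner. Such corners were already used for special classes of graphs in [1, 2, 5].

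The main difficulty is to obtain proper contacts and empty corners for an arbitrary 4-connected piece. We start from the cubes of [5] and rescale all of them at once: a cube with first-coordinate interval $[l,h]$ grows by $\varepsilon(h^2-l^2)$. An area comparison (Lemma 7) shows that this resolves all degenerate contacts simultaneously.

Theorem 2 comes from an area-minimization principle, in the spirit of Schramm's treatment of square tilings [11].

## 2. Triangle representations

### Notation

For $p,q\in\mathbb R^3$, write $\Sigma p=p_1+p_2+p_3$. The order $p\le q$ and the minimum $p\wedge q$ are coordinatewise. When $i,j,k$ occur together, they are $1,2,3$ in some order. Put
$$\Pi=\{x:\Sigma x=1\},\qquad T(h)=\{x\in\Pi:x\le h\},\qquad D(m)=\{x\in\Pi:x\ge m\},$$
and let $\Delta=D(0)$. Interiors of subsets of $\Pi$ are taken in $\Pi$. Area is normalized so that $\Delta$ has area 1.

If $s=\Sigma h-1>0$, then $T(h)$ is a triangle of area $s^2$. Its *corner $i$* is $h-se_i$, and its *side $i$* lies on the line $x_i=h_i$. It is a point if $s=0$ and empty if $s<0$. Likewise, if $\sigma=1-\Sigma m>0$, then $D(m)$ is a triangle of area $\sigma^2$, with corners $m+\sigma e_i$ and with side $i$ on $x_i=m_i$.

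We have $T(h)\cap T(h')=T(h\wedge h')$. So two interior-disjoint triangles of this form share at most one point.

For $p\in\Pi$, define three open wedges
$$W_i(p)=\{x\in\Pi:x_j<p_j,\ x_k<p_k\}.$$

**(W)** Suppose a triangle $T(h)$ contains $p$. Near $p$, it contains $W_i(p)$ if $p_i<h_i$, and it misses $W_i(p)$ otherwise.

Such a triangle contains at least one of the wedges near $p$. Hence at most three interior-disjoint triangles $T(h)$ contain $p$.

A *triangulation* is a simple maximal plane graph with at least four vertices. Its outer vertices are labelled $o_1,o_2,o_3$ in any order, and its other vertices are *inner*. We identify faces with their vertex sets. A triangulation is *irreducible* if it has no separating triangle. It is then $K_4$ or 4-connected, so deleting at most three vertices leaves it connected.

Throughout, we fix
$$h(o_i)=(1,1,1)-e_i .$$
The triangle $T(h(o_i))$ meets $\Delta$ exactly in side $i$ of $\Delta$.

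### Existence

**Theorem 3** (Gonçalves, Lévêque and Pinlou [7]). Let $G$ be an irreducible triangulation. There are vectors $h(v)$ for the inner vertices such that the sets $T_v=T(h(v))$, $v\in V(G)$, satisfy:

1. each $T_v$ is a triangle, and $T_v\subseteq\Delta$ if $v$ is inner;
2. for $u\ne v$, the set $T_u\cap T_v$ is one point if $uv$ is an edge, and is empty otherwise.

We recall the argument, since we need this normalization. Apply Schramm's convex packing theorem [10] to the three sides of $\Delta$, with prototype $-\Delta$. It gives each inner vertex a set $T(h(v))\subseteq\Delta$ that is a triangle or a point. The triangles are interior-disjoint, and adjacent vertices have intersecting sets.

Suppose $K$ is a component of the subgraph induced by the vertices that became points. All of $K$ is represented by one point, so $K$ has at most three neighbours by (W). By irreducibility, these are all the vertices outside $K$, so they are $o_1,o_2,o_3$. But the three outer triangles have no common point. Thus every $T_v$ is a triangle.

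No point lies in four triangles, so the contact graph is planar. It contains the maximal planar graph $G$ and therefore equals $G$.

### The holes

**Lemma 4.** Let $G$ be a triangulation. Choose arbitrary vectors $h(v)$ for its inner vertices and $m(F)$ for its inner faces, with $m(F)\le h(v)$ for every $v\in F$. Then the sets $T(h(v))$, for $v$ inner, and the sets $D(m(F))$ together cover $\Delta$.

*Proof.* Suppose $x\in\operatorname{int}\Delta$ lies in no $T(h(v))$ with $v$ inner. Label each inner vertex $v$ with an index $i$ such that $x_i>h_i(v)$. Label $o_i$ with $i$, noting that $x_i>0=h_i(o_i)$. By Sperner's lemma, some inner face $F$ carries all three labels. Then $x\ge m(F)$, so $x\in D(m(F))$. The sets are closed and finite in number, so they also cover $\partial\Delta$. ∎

Now fix an irreducible $G$ and a representation as in Theorem 3. For vertices $v$ and inner faces $F$, put
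$$s_v=\Sigma h(v)-1,\qquad m(F)=\bigwedge_{v\in F}h(v),\qquad \sigma_F=1-\Sigma m(F),\qquad D_F=D(m(F)).$$
Adjacent vertices satisfy $\Sigma(h(u)\wedge h(v))=1$, so $\sigma_F\ge0$. Also $m(F)\ge0$, so $D_F\subseteq\Delta$. We call $D_F$ a *hole* if $\sigma_F>0$.

**Lemma 5.**

(a) If $D_F$ is a hole, the vertices of $F$ can be named $v_1,v_2,v_3$ so that $h_i(v_i)=m_i(F)$ and side $i$ of $D_F$ lies in side $i$ of $T_{v_i}$.

(b) The interior of a hole meets no $T_u$.

(c) $\displaystyle\sum_{v\text{ inner}}s_v^2+\sum_{F\text{ inner}}\sigma_F^2=1$.

*Proof.* (a) Write $m=m(F)$ and $\sigma=\sigma_F$. Choose $v_i\in F$ with $h_i(v_i)=m_i$. Two vertices of $F$ cannot attain all three minima between them, because $\Sigma m<1$. So the $v_i$ are distinct. The point $h(v_i)\wedge h(v_j)$ has coordinates $m_i,m_j$ and sum 1, so it equals $m+\sigma e_k$. Hence $T_{v_i}$ contains $m+\sigma e_k$ and $m+\sigma e_j$, the two ends of side $i$ of $D_F$.

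(b) Let $I$ be the set of vertices whose triangles meet $\operatorname{int}D_F$. It contains no vertex of $F$ and no outer vertex.

Let $u\in I$. By (a), $\operatorname{int}T_u$ avoids $\partial D_F$, so $T_u\subseteq D_F$. The triangle $T_u$ contains no corner $m+\sigma e_i$ of $D_F$. Otherwise its whole side $i$ would lie in $D_F\cap\{x_i\ge m_i+\sigma\}$, which is a point. By (a), $T_u$ therefore lies in the interior of $D_F\cup T_{v_1}\cup T_{v_2}\cup T_{v_3}$.

It follows that every neighbour of $u$ outside $F$ belongs to $I$. Since $G-F$ is connected and contains an outer vertex, $I$ is empty.

(c) By (a) and (b), the interior of a hole is a connected component of $\Pi\setminus\bigcup_vT_v$. A hole determines its face, because each of its sides lies in only one triangle. So holes of different faces are interior-disjoint. By (b) and Lemma 4, the holes and the inner triangles tile $\Delta$. Comparing areas gives (c). ∎

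### The contacts

**Lemma 6.** Let $p$ be corner $i$ of $T_v$, with $v$ inner. Exactly one of the following holds.

- *Regular contact.* The point $p$ lies in the relative interior of side $i$ of some $T_u$, and in no third triangle. We write $v\to_i u$.
- *Triple point.* We have $p\in\operatorname{int}\Delta$, and $p$ lies in exactly three triangles $T_a,T_b,T_c$. All three are inner, and $p$ is their corner $1,2,3$ respectively.

*Proof.* Near $p$, the wedge $W_i(p)$ lies in $T_v$. Suppose $p$ is in the relative interior of a side of some $T_u$. By (W), $T_u$ contains two wedges near $p$, and these must be $W_j(p)$ and $W_k(p)$. This is the regular case.

Otherwise $p$ is a corner of every triangle containing it. By Lemma 5, it is also a corner of every hole containing it. A triangle $T_v\subseteq\Delta$ contains no corner of $\Delta$, as in the proof of Lemma 5(b). The sides of $\Delta$ are sides of the outer triangles. Hence $p\in\operatorname{int}\Delta$.

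A hole with a corner at $p$ satisfies $x_r\ge p_r$ for two indices $r$, so it misses all three wedges. By Lemma 4 and (W), each wedge is therefore covered near $p$ by an inner triangle with the corresponding corner at $p$. ∎

The contact point $h(u)\wedge h(v)$ of an edge agrees with $h(u)$ or with $h(v)$ in two coordinates. So it is a corner of $T_u$ or $T_v$. If $u=o_i$ and $v$ is inner, it is corner $i$ of $T_v$. Thus Lemma 6 describes every edge with an inner end.

### The Felsner–Francis cubes

Following [5], put
$$l_i(v)=h_i(v)-s_v=1-h_j(v)-h_k(v),\qquad Q_v=\prod_{i=1}^3[l_i(v),h_i(v)].$$
Then $Q_v$ is a cube and $Q_v\cap\Pi=T_v$. The outer cube $Q_{o_i}$ meets $[0,1]^3$ exactly in the facet $x_i=0$. We record four facts.

**(F1)** For inner $v$, we have $0\le l_i(v)<h_i(v)<1$. Moreover, the following are equivalent: $l_i(v)=0$; $v$ is adjacent to $o_i$; $v\to_i o_i$.

**(F2)** Non-adjacent vertices have disjoint cubes.

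Indeed, suppose $\Sigma(h(u)\wedge h(v))<1$. We may assume that $v$ attains the minimum in two coordinates $j,k$. Since $\Sigma h(v)>1$, the vertex $u$ attains it in coordinate $i$. Then $h_i(u)<1-h_j(v)-h_k(v)=l_i(v)$.

**(F3)** If $v\to_i u$, then $l_i(v)=h_i(u)$, and $l_j(u)<h_j(v)<h_j(u)$ for both $j\ne i$. In particular, $u$ is inner or $u=o_i$.

**(F4)** At a triple point $p$, with $(v_1,v_2,v_3)=(a,b,c)$, we have $l_i(v_i)=p_i$ and $h_j(v_i)=p_j$ for $j\ne i$.

Two cubes intersect exactly when the six inequalities
$$l_i(u)\le h_i(v),\qquad l_i(v)\le h_i(u)\qquad(i=1,2,3)\tag{1}$$
hold. They have a proper contact exactly when one of these is an equality and the other five are strict.

By (F3), regular contacts are proper. By (F4), the three contacts at a triple point all have zero area. We repair these next.

## 3. Making all contacts proper

Let $\varepsilon>0$. We define new cubes $Q'_v=\prod_i[l'_i(v),h'_i(v)]$. The outer cubes are unchanged. For inner $v$, put
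$$w_v=h_1(v)^2-l_1(v)^2,\qquad h'_i(v)=l'_i(v)+s_v+\varepsilon w_v\quad(i=1,2,3).$$
If $v\to_i u$, set
$$l'_i(v)=h'_i(u).\tag{2}$$
At each triple point $(a,b,c)$, set
$$l'_1(a)=h'_1(b),\qquad l'_2(b)=h'_2(c),\qquad l'_3(c)=\min\{h'_3(a),h'_3(b)\}-\varepsilon.\tag{3}$$

By Lemma 6, exactly one rule defines each $l'_i(v)$. That rule refers only to values $h'_i(u)$ with $h_i(u)=l_i(v)<h_i(v)$. So the recursion is well founded, and it starts from $h'_i(o_i)=0$.

By induction, each new coordinate equals the old one plus a constant multiple of $\varepsilon$. For the minimum in (3), this uses $h_3(a)=h_3(b)$. We fix $\varepsilon$ so small that the following holds.

**(P)** Every strict inequality between two of the numbers $l_i(v),h_i(v)$, over all vertices $v$, also holds between the corresponding new numbers.

In the first coordinate the increments $w_v$ telescope, so $h'_1(v)=h_1(v)+\varepsilon h_1(v)^2$ for inner $v$. At every triple point we therefore have
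$$h'_1(b)=h'_1(c).\tag{4}$$
The second coordinate is the main step.

**Lemma 7.** At every triple point $(a,b,c)$, we have $h'_2(c)<h'_2(a)$.

*Proof.* For inner $u$, let $\pi(u)$ be the vertex used in (2) or (3) to define $l'_2(u)$. Thus $l_2(u)=h_2(\pi(u))$ and $l'_2(u)=h'_2(\pi(u))$. For inner $v$, the path $v,\pi(v),\pi^2(v),\dots$ ends at $o_2$. Let $A(v)$ be the sum of $w_u$ over the inner vertices $u$ of this path. Then
$$h'_2(v)=h_2(v)+\varepsilon A(v).$$
Let $p$ be the triple point. Since $h_2(a)=h_2(c)=p_2>0$, we must show that $A(c)<A(a)$.

*Step 1: $A(v)$ is an integral.* For inner $u$ and $t\in(l_2(u),h_2(u)]$, put
$$\lambda_u(t)=1-t-h_3(u),\qquad J_u(t)=(\lambda_u(t),\,h_1(u)].$$
The interval $J_u(t)$ is the section of $T_u$ by the line $x_2=t$, parametrized by $x_1$, with its left end removed. It is nonempty. For fixed $t$, the intervals of different vertices are disjoint, because otherwise two triangles would share a segment.

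As $t$ runs from $l_2(u)$ to $h_2(u)$, the function $\lambda_u$ falls linearly from $h_1(u)$ to $l_1(u)$. Hence
$$2\int_{l_2(u)}^{h_2(u)}\lambda_u(t)\,dt=s_u\bigl(h_1(u)+l_1(u)\bigr)=w_u .$$
The intervals $(l_2(u),h_2(u)]$ of the inner vertices on the path from $v$ partition $(0,h_2(v)]$. Let $v[t]$ be the vertex whose interval contains $t$. Then
$$A(v)=2\int_0^{h_2(v)}\lambda_{v[t]}(t)\,dt.\tag{5}$$

*Step 2: the two paths do not cross.* For $0<t<h_2(v)$, let $v[t+]$ be the value of $v[t']$ for $t'$ slightly larger than $t$. We claim that
$$h_1(v[t+])\in J_{v[t]}(t).\tag{6}$$
This is clear if $v[t+]=v[t]$. Otherwise put $u=v[t+]$. Then $v[t]=\pi(u)$ and $t=h_2(\pi(u))$, so
$$J_{v[t]}(t)=\bigl(l_1(\pi(u)),\,h_1(\pi(u))\bigr].$$
If $u\to_2\pi(u)$, then (6) follows from (F3). If corner 2 of $T_u$ is a triple point, then $h_1(u)=h_1(\pi(u))$ by (F4). This proves (6).

We now show that
$$h_1(c[t])\le h_1(a[t])\qquad\text{for all }0<t\le p_2.\tag{7}$$
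At $t=p_2$ we have $h_1(c)=p_1<h_1(a)$. As $t$ decreases, the pair $(c[t],a[t])$ changes only finitely often. Suppose it changes at $t$, and that (7) holds just above $t$. By (6), some point of $J_{c[t]}(t)$ is less than or equal to some point of $J_{a[t]}(t)$. These two intervals are equal or disjoint, so (7) holds at $t$.

*Step 3: comparison.* By (7), for each $t$ either $c[t]=a[t]$, or $J_{c[t]}(t)$ lies entirely to the left of $J_{a[t]}(t)$. Thus $\lambda_{c[t]}(t)\le\lambda_{a[t]}(t)$. The inequality is strict for $t$ near $p_2$, where $c[t]=c$ and $a[t]=a$. By (5), $A(c)<A(a)$. ∎

The next definition is the three-dimensional form of the invariant in [4].

**Definition.** A *corner representation* of a triangulation $G$ is a proper cube representation of $G-\{o_1,o_2,o_3\}$ inside $[0,1]^3$, in which the cube of $v$ meets the plane $x_i=0$ if and only if $v$ is adjacent to $o_i$.

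**Proposition 8.** The inner cubes $Q'_v$ form a corner representation of $G$. Moreover, $Q'_u\cap Q'_v\neq\emptyset$ for every edge $uv$ of $G$.

*Proof.* By (F1), (2) and (P), the inner cubes lie in $[0,1]^3$ and meet the correct coordinate planes. By (F2) and (P), non-adjacent vertices have disjoint cubes. The outer cubes still intersect pairwise. A regular contact stays proper, because (2) preserves its one equality and (P) preserves its five strict inequalities.

Consider a triple point $(a,b,c)$. By (F4), for each of the three pairs, exactly two of the inequalities (1) were equalities. The other four remain strict by (P). By (3), (4) and Lemma 7, the two equalities become:

| Pair | Equality | Strict inequality |
|---|---|---|
| $a,b$ | $l'_1(a)=h'_1(b)$ | $l'_2(b)=h'_2(c)<h'_2(a)$ |
| $a,c$ | $l'_1(a)=h'_1(c)$ | $l'_3(c)<h'_3(a)$ |
| $b,c$ | $l'_2(b)=h'_2(c)$ | $l'_3(c)<h'_3(b)$ |

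So all three contacts are proper. ∎

For example, the octahedron has one triple point. The pattern in the table is realized by its corner representation
$$a:[2,5]\times[0,3]\times[0,3],\qquad b:[0,2]\times[2,4]\times[0,2],\qquad c:[0,2]\times[0,2]\times[1,3],$$
scaled by $1/5$.

## 4. Empty corners and separating triangles

Let $\delta$ be one third of the least positive difference between two of the numbers $l'_i(v),h'_i(v)$. These numbers include $0$ and $1$.

**Lemma 9.** For every inner face $F$ of the irreducible triangulation $G$, there are a naming $v_1,v_2,v_3$ of its vertices, a point $q$ and a sign $\tau\in\{+1,-1\}$ such that the cube $P_F=q+\tau[0,\delta]^3$ satisfies:

1. $P_F\subseteq[0,1]^3$;
2. $P_F\cap Q'_{v_i}=\{x\in P_F:x_i=q_i\}$ for $i=1,2,3$;
3. $P_F\cap Q'_u=\emptyset$ for every vertex $u\notin F$, inner or outer.

The cubes $P_F$ are pairwise disjoint.

*Proof.* Write $m=m(F)$ and $\sigma=\sigma_F$.

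*Case $\sigma>0$.* Name the vertices as in Lemma 5(a). Put $q_i=h'_i(v_i)$ and $\tau=+1$. For $j\ne i$ we have
$$l'_j(v_i)\le q_j<h'_j(v_i).$$
The first inequality holds because $Q'_{v_i}$ and $Q'_{v_j}$ intersect. The second follows from (P), since $h_j(v_j)=m_j<m_j+\sigma\le h_j(v_i)$. By the choice of $\delta$, this gives property 2. Also $0\le q_i<1$, which gives property 1.

Let $u\notin F$, and suppose that $m\in Q_u$. Then $d=h(u)-m\ge0$. The inequality $l_i(u)\le m_i$ says that $d_j+d_k\ge\sigma$, and this holds for each $i$. There are two possibilities.

- If all $d_i>0$, then $m+\sigma d/\Sigma d$ lies in $T_u\cap\operatorname{int}D_F$. This contradicts Lemma 5(b).
- If some $d_i=0$, then $d_j,d_k\ge\sigma$. So $T_u$ and $T_{v_i}$ share the two points $m+\sigma e_j$ and $m+\sigma e_k$, which is impossible.

Hence $m\notin Q_u$. By (P), $q\notin Q'_u$, and the choice of $\delta$ gives property 3.

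*Case $\sigma=0$.* Now $m$ lies in all three triangles of $F$. It is the contact point of an edge with an inner end, so by Lemma 6 it is a triple point. Put $(v_1,v_2,v_3)=(a,b,c)$, $q_i=l'_i(v_i)$ and $\tau=-1$. For $j\ne i$ we have
$$l'_j(v_i)<q_j\le h'_j(v_i).$$
The first inequality follows from (F4) and (P). The second holds because the cubes intersect. This gives property 2.

Since $m\in\operatorname{int}\Delta$, (P) gives $0<q_i<1$ and hence property 1. For $u\notin F$, we have $m\notin T_u=Q_u\cap\Pi$, so $m\notin Q_u$. Property 3 follows as before.

In both cases, $q\in Q'_u$ if and only if $u\in F$. So different faces have different points $q$. These points differ by at least $3\delta$ in some coordinate, and the cubes $P_F$ are therefore disjoint. ∎

**Proposition 10.** Every triangulation has a corner representation, for every labelling of its outer vertices.

*Proof.* We use induction on the number of vertices. Given a triangulation $H$, delete all vertices that lie inside separating triangles. The result is an irreducible triangulation $G$ with the same outer face. Represent $G$ by Proposition 8.

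Let $F$ be an inner face of $G$ that contains deleted vertices. Together with $F$, they form a triangulation $H_F$ smaller than $H$. Label its outer vertices $v_1,v_2,v_3$ as in Lemma 9. By induction, $H_F$ has a corner representation. Map it into $P_F$ by
$$x\mapsto q+\tau\delta x.$$

By Lemma 9, an inserted cube meets $Q'_{v_i}$ if and only if its vertex is adjacent to $v_i$. In that case the intersection is a whole facet of the inserted cube. The inserted cube meets no other $Q'_u$ and no cube inserted for another face. It lies in $[0,1]^3$, where meeting $Q'_{o_i}$ is the same as meeting the plane $x_i=0$.

Doing this for all such $F$ gives a corner representation of $H$. ∎

**Proof of the existence statement in Theorem 1.** Every planar graph on $n$ vertices is an induced subgraph of a triangulation on $O(n)$ vertices. To see this, pad the graph to at least four vertices and add edges until it is maximal planar. Subdivide each added edge once. Then put a new vertex in each face and join it to all vertices of that face.

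Take a corner representation of this triangulation, and represent $o_1,o_2,o_3$ by
$$[-2,0]\times[-1,1]\times[0,2],\qquad [0,2]\times[-2,0]\times[-1,1],\qquad [-1,1]\times[0,2]\times[-2,0].$$
These cubes have pairwise proper contacts, and the $i$-th meets $[0,1]^3$ exactly in the facet $x_i=0$. So we have a proper cube representation of the triangulation. Delete the cubes of the added vertices. ∎

## 5. Algorithms

**Proof of Theorem 2.** Let $G$ be irreducible. Introduce a variable $y(v)\in\mathbb R^3$ for each inner vertex and a variable $z(F)\in\mathbb R^3$ for each inner face. Fix $y(o_i)=h(o_i)$. Consider the convex quadratic program
$$\begin{aligned}
\text{minimize}\quad&\sum_{v\text{ inner}}\bigl(\Sigma y(v)-1\bigr)^2+\sum_{F\text{ inner}}\bigl(1-\Sigma z(F)\bigr)^2\\
\text{subject to}\quad& z(F)\le y(v)\quad\text{for all inner faces $F$ and all }v\in F.
\end{aligned}$$

At any feasible point, the objective is at least the total area of the sets $T(y(v))$, for $v$ inner, and $D(z(F))$. By Lemma 4, it is at least 1. By Lemma 5(c), any representation from Theorem 3 gives a feasible point $(y,z)=(h,m)$ of value exactly 1. So that point is optimal.

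The objective is the squared Euclidean norm of an affine function of the variables. The squared norm is strictly convex, so this affine function takes the same value at all optimal points. Hence every optimal solution satisfies
$$\Sigma y(v)-1=s_v\qquad\text{for all inner }v.$$
A convex quadratic program with rational data can be solved exactly in polynomial time [9]. This gives the sizes $s_v$.

It remains to recover the positions. Let $v$ be inner. For each neighbour $u$, the cubes $Q_u$ and $Q_v$ intersect, so $h_i(v)\le s_v+h_i(u)$. By Lemma 6, (F3) and (F4), equality holds for some neighbour $u$ that is inner or equal to $o_i$. Therefore
$$h_i(v)=\min\ (s_{u_0}+\dots+s_{u_r}),$$
where the minimum is over all paths $v=u_0,\dots,u_r,o_i$ with $u_0,\dots,u_r$ inner. Three shortest-path computations give $h$. ∎

This proof also shows that the representation in Theorem 3 is unique.

**Proof of the remaining statements in Theorem 1.** The recursion in Proposition 10 has $O(n)$ irreducible pieces. For each piece, Theorem 2 gives $h$ in polynomial time. Rules (2) and (3) give the new coordinates as affine functions of $\varepsilon$, with rational coefficients of polynomial bit length.

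Condition (P) consists of polynomially many strict linear inequalities in $\varepsilon$, all true at $\varepsilon=0$. So $\varepsilon$, and then $\delta$, can be computed with polynomial bit length. Each final cube is the image of a cube of one piece under $O(n)$ maps $x\mapsto q+\tau\delta x$. We thus obtain a rational proper cube representation in polynomial time.

To bound the coordinates, take as unknowns the lower corners $L(v)\ge0$ and the side lengths $S_v\ge1$ of the $n$ cubes.

- For each edge, impose the one equality and five strict inequalities in (1) that hold in the computed representation.
- For each non-edge, impose one strict inequality that separates its two cubes there.

Require every strict inequality to hold with slack at least 1. Every solution of this linear system is a proper cube representation. The system is feasible, by translating and scaling the computed one. All variables are bounded below, so the feasible polyhedron has a vertex, and one can be found in polynomial time.

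There are $4n$ unknowns. Each constraint has at most three nonzero coefficients, all $\pm1$, and a right-hand side in $\{0,\pm1\}$. By Cramer's rule and Hadamard's inequality, the coordinates of the vertex are fractions with a common positive integer denominator and numerators at most $2^{4n}$. Multiplying by the denominator gives integer cubes inside $[0,2\cdot16^n]^3$. ∎
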